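\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareTextSymbol{\thh}{T1}{254}
\newcommand{\tho}{\textup{\thh}}
\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}{Corollary}
\renewcommand{\thecorA}{\Alph{corA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\title{Shrinking finite sets in large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the definitions, of the theorem of Kaplan, Matthews, and Walsberg that virtually large rosy fields are bounded.
One curve and one finite set of maximal rank take the place of the \'etale-open topology, its Krasner lemma, and elasticity.
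The same argument shows that large stable fields are separably closed.
A companion argument, with an open set of minimal rank, proves all three parts of their general topological theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field.
Following Pop~\cite{Pop}, we call $K$ {\bf large} when a $K$-curve that has one smooth $K$-point always has infinitely many $K$-points, and we call it {\bf virtually large} when it has a large finite extension.
It is {\bf bounded} when its separable extensions of each finite degree are finite in number.
Johnson, Tran, Walsberg, and Ye~\cite{JTWY} showed that large stable fields are separably closed, and Pillay and Walsberg~\cite{PW} showed that large simple fields are bounded.
Kaplan, Matthews, and Walsberg~\cite{KMW} simplified both proofs and extended the second result to rosy fields.
Our main purpose is to give a more elementary proof of their extension.
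We also reprove the general theorem from which they deduce it.

\begin{thmA}[\cite{KMW}]\label{thm:top}
Let $\Sa M$ be a structure, $\tau$ a topology on $M^n$, and $\Gamma$ a definable family of homeomorphisms of $M^n$.
Let $Y \subseteq M^n$ be definable with nonempty interior.
\begin{enumerate}[leftmargin=*]
\item If $\Gamma$ is $2$-elastic and $\Sa M$ is stable, then $Y$ is dense.
\end{enumerate}
Now let $\Sa M$ be sufficiently saturated, $\Gamma$ elastic, and $\tau$ invariant under $\Aut(\Sa M)$.
\begin{enumerate}[leftmargin=*,resume]
\item If $\Sa M$ is rosy, then $Y$ does not \tho-divide.
\item If $\Sa M$ is simple, then $Y$ does not divide.
\end{enumerate}
\end{thmA}

Here $\Gamma$ is {\bf $m$-elastic} if, given nonempty open $U,V_1,\ldots,V_m$, a single $\gamma\in\Gamma$ makes all the sets $U\cap\gamma(V_i)$ nonempty, and {\bf elastic} if this holds for all $m$.
Elasticity enters our proof just as it does in~\cite{KMW}.
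The gain is that one choice of an open set of least rank replaces the separate tree constructions.
The larger saving comes in the field theorem.

\begin{thmA}[\cite{KMW}]\label{thm:bounded}
If $K$ is virtually large and rosy, then $K$ is bounded.
\end{thmA}

The proof in~\cite{KMW} applies Theorem~\ref{thm:top} to the \'etale-open topology.
It needs to know that this topology is affine, invariant, and non-discrete~\cite{JTWY}, that non-discrete affine topologies are elastic, and that the polynomials defining a given separable extension form an open set.
The last point is the Krasner lemma of~\cite[Thm.~4.3]{PW}.
Our proof uses none of this, and it does not use Theorem~\ref{thm:top}.

Here is the idea.
Applying the definition of largeness to one curve shows that any finite set of monic polynomials of degree $n$ can be scaled and translated so that all its members define a prescribed separable extension of degree $n$.
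In a rosy field there is a finite set of greatest rank, for a suitable local rank.
If there were too many extensions, we could take one copy of this set for each, and the union of the copies would have greater rank.
The same reasoning recovers the unstable formula of~\cite{KMW} and the theorem of~\cite{JTWY}.

\begin{corA}[\cite{JTWY,KMW}]\label{cor:stable}
Let $K$ be large and let $f\in K[y]$ be separable and irreducible with $\deg f\ge2$.
Then $\exists y\,[f(y)=sx+u]$ is unstable as a formula in $(x;s,u)$.
Hence a virtually large stable field is separably closed.
\end{corA}

It also removes the invariance hypothesis from the theorem on affine topologies in~\cite{KMW}.
A topology on $K^n$ is {\bf affine} if the invertible affine maps preserve it.

\begin{corA}\label{cor:affine}
Let $\Sa K$ expand an infinite field $K$, and let $Y\subseteq K^n$ be definable with nonempty interior in a non-discrete affine topology.
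If $\Sa K$ is stable, then $Y$ is dense.
If $\Sa K$ is sufficiently saturated and rosy (respectively, simple), then $Y$ does not \tho-divide (respectively, divide).
\end{corA}

Several ingredients have earlier sources.
Our rank is a finitely branching form of Shelah's local ranks and of the stratified ranks used to study generic types, see~\cite{EKP} for the rosy case.
The equivalence relation on polynomials is that of~\cite{PW}, and Lemma~\ref{lem:curve} is an elementary substitute for their Krasner lemma.
One can also view it as Hensel's lemma combined with Pop's theorem that a large field $K$ is existentially closed in $K((t))$.
Scaling about a point is used in~\cite[Prop.~3.8]{PW} and~\cite[Lemma~3.2]{KMW}.
In positive characteristic, the last assertion of Corollary~\ref{cor:stable} is now known for all infinite stable fields~\cite{CFTY}.
We do not revisit the results of~\cite{KMW} on orders and valuations.

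\subsection*{Conventions}
We take $k,m,n$ to be positive integers.
Definable sets may involve parameters, and definable families may be indexed by imaginaries.
A family is {\bf $k$-inconsistent} if any $k$ members with distinct indices have empty intersection.
Sufficiently saturated structures are also taken to be sufficiently homogeneous.

\section{Ranks and the proof of Theorem~\ref{thm:top}}\label{sec:rank}

Fix a family $\Gamma$ of permutations of $M^n$ and subsets $Y_1,\ldots,Y_m$ of $M^n$.
We define the rank $\rho(X)$ of an arbitrary, not necessarily definable, set $X\subseteq M^n$.
\begin{enumerate}[label=(\roman*)]
\item $\rho(X)\ge0$ if $X\neq\emptyset$.
\item $\rho(X)\ge r+1$ if there is $\gamma\in\Gamma$ with $\rho(X\cap\gamma(Y_i))\ge r$ for $i=1,\ldots,m$.
\end{enumerate}
Clearly $\rho$ is monotone under inclusion.
The tuple $(Y_1,\ldots,Y_m)$ has {\bf finite rank} if $\rho(M^n)<\infty$.

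We use the standard descriptions of the three tameness conditions, all read in a sufficiently saturated model.
A formula is stable when it does not give binary trees of every finite depth, and a structure is simple when no formula has the tree property~\cite{TZ}.
A structure is {\bf rosy} when its local \tho-ranks are finite~\cite{On,EO}.
Such a rank is specified by a number $k$, a definable family $(X_b)_{b\in B}$, and a definable family $(B_w)$ of subsets of $B$.
Nonempty sets have \tho-rank at least $0$.
A set $X$ has \tho-rank at least $r+1$ if, for some $w$, the family $(X_b)_{b\in B_w}$ is $k$-inconsistent and $X\cap X_b$ has \tho-rank at least $r$ for infinitely many $b\in B_w$.
Compactness puts these definitions in the following finite form.

\begin{fact}\label{fact:rank}
Suppose that $\Gamma$, $Y$, and $(Y_z)_{z\in Z}$ are definable, and fix $k$.
\begin{enumerate}[leftmargin=*]
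\item If the formula $x\in\gamma(Y)$ is stable, then $(Y,M^n\setminus Y)$ has finite rank.
\item If $\Sa M$ is rosy and $(Y_z)_{z\in Z}$ is $k$-inconsistent, then there is $m$ such that $(Y_{z_1},\ldots,Y_{z_m})$ has finite rank whenever $z_1,\ldots,z_m$ are distinct.
\item If $\Sa M$ is simple, then there is $m$ such that every $k$-inconsistent tuple $(Y_{z_1},\ldots,Y_{z_m})$ has finite rank.
\end{enumerate}
\end{fact}

\begin{proof}
For a tuple $(Y_1,\ldots,Y_m)$, the inequality $\rho(M^n)\ge r$ says that there are $\gamma_s\in\Gamma$, indexed by the sequences $s$ of length less than $r$ from $\{1,\ldots,m\}$, such that
\[
\bigcap_{j<r}\gamma_{\eta|j}(Y_{\eta(j)})\ne\emptyset\qquad\text{for all }\eta\in\{1,\ldots,m\}^r.
\]
In (1) this is a binary tree of depth $r$.
If (2) or (3) fails for every $m$, then compactness gives an elementary extension containing such a tree with infinite depth and infinite branching.
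Its sets $Y_{z_1},Y_{z_2},\ldots$ have distinct indices in (2) and are $k$-inconsistent in (3).
In (3) this is the tree property for the formula $x\in\gamma(Y_z)$.
In (2) it makes the local \tho-rank given by $X_{(\gamma,z)}=\gamma(Y_z)$ and $B_\gamma=\{\gamma\}\times Z$ infinite.
\end{proof}

There are two quick ways to see that a rank is infinite.
Borrowing a term from topological dynamics, call $Y\subseteq M^n$ {\bf thick} if every finite subset of $M^n$ is mapped into $Y$ by some $\gamma\in\Gamma$.

\begin{lemma}\label{lem:extremal}
The tuple $(Y_1,\ldots,Y_m)$ has infinite rank in each of the following cases.
\begin{enumerate}[leftmargin=*]
\item $\Gamma$ is a group and each $Y_i$ is thick.
\item $\Gamma$ is an $m$-elastic family of homeomorphisms and each $Y_i$ has nonempty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho(M^n)$ is finite.

(1) As $\Gamma$ is a group, it permutes the tuples $(\gamma(Y_1),\ldots,\gamma(Y_m))$ and so preserves $\rho$.
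Take a nonempty finite set $F$ of greatest rank, and take $\gamma_i\in\Gamma$ with $\gamma_i(F)\subseteq Y_i$.
The finite set $F'=\gamma_1(F)\cup\cdots\cup\gamma_m(F)$ satisfies $\rho(F'\cap Y_i)\ge\rho(\gamma_i(F))=\rho(F)$ for every $i$.
So $\rho(F')>\rho(F)$, a contradiction.

(2) Take a nonempty open set $U$ of least rank.
Elasticity gives $\gamma\in\Gamma$ such that every $U\cap\gamma(Y_i)$ has nonempty interior, and hence has rank at least $\rho(U)$.
So $\rho(U)>\rho(U)$, a contradiction.
\end{proof}

A member $Y_{z_0}$ of a definable family $(Y_z)_{z\in Z}$ {\bf \tho-divides} if, for some $k$ and some small set $A$ over which the family is defined, $\tp(z_0/A)$ is non-algebraic and the $Y_z$ with $z\models\tp(z_0/A)$ are $k$-inconsistent.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
If a conclusion fails, we find a tuple of sets with nonempty interior which has finite rank by the corresponding part of Fact~\ref{fact:rank}.
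This contradicts Lemma~\ref{lem:extremal}(2).

If $Y$ is not dense, use $(Y,M^n\setminus Y)$.
If $Y=Y_{z_0}$ \tho-divides, with witnesses $A$ and $k$, use saturation to shrink $Z$ to an $A$-definable set containing $z_0$ on which the family is $k$-inconsistent.
Then use sufficiently many $Y_z$, with $z$ ranging over the infinitely many conjugates of $z_0$ over $A$.
If $Y$ divides, use a long initial segment of a sequence of conjugates of $Y$ witnessing this.
In the last two cases the conjugates have nonempty interior because $\tau$ is invariant.
\end{proof}

\section{Consequences for fields}\label{sec:fields}

From Section~\ref{sec:rank} the proof of Theorem~\ref{thm:bounded} needs only Fact~\ref{fact:rank}(2) and Lemma~\ref{lem:extremal}(1).
Let $\Gamma$ be the definable group of invertible affine maps of $K^n$.
Largeness is used through the next lemma.

\begin{lemma}\label{lem:curve}
Let $K$ be large, let $p,q_1,\ldots,q_m\in K[y]$, and let $\alpha$ be a simple root of $p$ in an algebraic closure of $K$.
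Then there is $t\in K^\times$ such that each $p+tq_j$ has a root $\beta_j$ with $K(\beta_j)=K(\alpha)$.
\end{lemma}

\begin{proof}
Put $L=K(\alpha)$ and identify $L$ with $K^d$ by choosing a basis.
The conditions
\[
p(\beta_j)+tq_j(\beta_j)=0\qquad(j=1,\ldots,m)
\]
on $(t,\beta_1,\ldots,\beta_m)\in K\times L^m$ become $dm$ polynomial equations over $K$ in $dm+1$ unknowns.
At the solution $P=(0,\alpha,\ldots,\alpha)$, the derivative with respect to $(\beta_1,\ldots,\beta_m)$ is multiplication by $p'(\alpha)\ne0$ on $L^m$, which is invertible.
So $P$ is a smooth point of a $K$-curve of solutions.
Delete from this curve the points at which some $\det(1,\beta_j,\ldots,\beta_j^{d-1})$ vanishes.
What remains is a curve through $P$, and $K(\beta_j)=L$ at each of its $K$-points.
By largeness there are infinitely many of these points.
Only finitely many have $t=0$, since then every $\beta_j$ is a root of $p$.
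\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
First let $K$ be large and rosy, and fix $n$.
For $a\in K^n$ write $q_a=a_0+a_1y+\cdots+a_{n-1}y^{n-1}$ and $p_a=y^n+q_a$.
Call $a$ and $b$ equivalent if $K[y]/(p_a)$ and $K[y]/(p_b)$ are isomorphic $K$-algebras.
This relation is definable, since an isomorphism is an invertible $n\times n$ matrix respecting the multiplication tables.

Suppose that $p_a$ is separable and irreducible, with root $\alpha$.
We claim that the class of $a$ is thick.
Given a finite $F\subseteq K^n$, Lemma~\ref{lem:curve} gives $t\ne0$ such that, for every $b\in F$, the polynomial $p_a+tq_b=p_{a+tb}$ has a root generating $K(\alpha)$.
This polynomial is monic of degree $n=[K(\alpha):K]$, so it is the minimal polynomial of that root.
Hence $a+tF$ lies in the class of $a$, proving the claim.

The classes form a $2$-inconsistent definable family, indexed by the quotient.
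By Fact~\ref{fact:rank}(2) and Lemma~\ref{lem:extremal}(1), only finitely many of them are thick.
By the primitive element theorem, $K$ has finitely many separable extensions of degree $n$ up to isomorphism.
Each has at most $n$ copies in a fixed algebraic closure, so $K$ is bounded.

Now let $K$ be rosy with a large finite extension $L$.
Being interpretable in $K$, the field $L$ is rosy and hence bounded.
We conclude as in~\cite{KMW}.
A separable extension of $K$ of degree $n$ generates a separable extension of $L$ of degree at most $n$.
So all such extensions lie in one finite extension of $K$, and this has only finitely many separable subextensions.
\end{proof}

For simple $K$ one can quote Fact~\ref{fact:rank}(3) instead, and so avoid rosiness altogether.

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Let $F\subseteq K$ be finite.
We apply Lemma~\ref{lem:curve} twice, taking the $q_j$ to be the constants $-c$ for $c\in F$.
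First take $p=f$, with $\alpha$ any root.
For the resulting $t$, each $f-tc$ has a root of degree $\deg f$ over $K$, so it is irreducible and has no root in $K$.
Thus $tF\subseteq K\setminus f(K)$.
Next, as $K$ is infinite, we may choose $b\in K$ with $f'(b)\ne0$ and take $p=f-f(b)$ and $\alpha=b$.
This gives $t'\ne0$ with $f(b)+t'F\subseteq f(K)$.
So $f(K)$ and its complement are both thick.
By Fact~\ref{fact:rank}(1) and Lemma~\ref{lem:extremal}(1), the formula $x\in\gamma(f(K))$ is unstable.
Writing $\gamma^{-1}(x)=sx+u$ gives the first assertion.

If $K$ is stable and virtually large, then a large finite extension of $K$ is stable, hence separably closed.
So the absolute Galois group of $K$ is finite, and $K$ is separably closed or real closed by the Artin--Schreier theorem.
Real closed fields are unstable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Automorphisms of $\Sa K$ normalize $\Gamma$, so they preserve thickness.
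It is therefore enough to show that every nonempty open set $U$ is thick.
The proof of Theorem~\ref{thm:top} then applies with Lemma~\ref{lem:extremal}(1) in place of Lemma~\ref{lem:extremal}(2).

We adapt~\cite[Lemmas~3.1 and~3.2]{KMW}.
Let $F\subseteq K^n$ be finite, and let $D=(K^\times)^n$ act by coordinatewise multiplication.
Translating $U$ and $F$, we may assume that $0\in U$ and $F\subseteq D$.
Then $W=\bigcap_{c\in F}c^{-1}U$ is an open neighborhood of $0$.
Let $h_1,\ldots,h_n$ be Vandermonde matrices whose rows are $(1,\lambda,\ldots,\lambda^{n-1})$ for $n^2$ distinct elements $\lambda\in K$.
Since $\{0\}$ is not open, some $v\ne0$ lies in every $h_i^{-1}(W)$.
The entries of the vectors $h_iv$ are values of one nonzero polynomial of degree less than $n$ at distinct points, so fewer than $n$ of them vanish.
Hence some $e=h_iv$ lies in $D\cap W$, and $ec=ce\in U$ for all $c\in F$.
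\end{proof}

\end{document}
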